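# A sum rule for the contraction of q-deformed $\mathfrak d(2,1;\epsilon)\times\mathfrak{sl}(2)$ to maximally extended $\mathfrak{sl}(2|2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the result of Beisert, Hecht and Hoare that q-deformed $\mathfrak{sl}(2)\ltimes\mathfrak{psl}(2|2)\ltimes\mathbb C^3$ and its universal R-matrix arise by contraction. All cancellations of divergences are instances of one algebraic sum rule. It replaces the pole expansions and the asymptotics of the q-dilogarithm by a single Leibniz-type operator. The supersymmetric terms follow from the relation $E_2^2=0$ and one coproduct. The argument covers the deformed 3D kappa-Poincaré algebra as well, and it shows that no further relations appear in the limit.

## 1 Introduction

The R-matrix of the one-dimensional Hubbard model and of planar AdS/CFT is governed by centrally extended $\mathfrak{psl}(2|2)$, whose q-deformation was introduced in [1]. Beisert, de Leeuw and Hecht [2] embedded this deformation into a quantum double, the maximal extension $\mathrm U_{\hbar,\xi}(\mathfrak{sl}(2)\ltimes\mathfrak{psl}(2|2)\ltimes\mathbb C^3)$. It has an extra parameter $\xi$, and its R-matrix contains a dilogarithm.

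Beisert, Hecht and Hoare [3] explained both features by a contraction which extends that of Celeghini, Giachetti, Sorace and Tarlini [4]. Their contraction has since been applied to classical r-matrices and reflection matrices [5, 6]. Its derivation in [3] starts from a list of relations in q-deformed $\mathfrak d(2,1;\epsilon)$ and a reordered form of the R-matrix computed by Thys [7]. The singular terms are then expanded in $\epsilon$, using an asymptotic formula for the q-dilogarithm, and their poles are seen to cancel case by case.

Here we prove the result without these expansions, that list or that R-matrix formula.

**Theorem.** *Let $\tilde\epsilon=-\epsilon+\xi\epsilon^2+O(\epsilon^3)$ and $\rho\in\mathbb C^\times$. Express the quasi-triangular Hopf algebras*

$$
\begin{gathered}
\mathrm U_{\epsilon\hbar}(\mathfrak{sl}(2))\otimes \mathrm U_{\tilde\epsilon\hbar}(\mathfrak{sl}(2)),\qquad
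\mathrm U_{\hbar}(\mathfrak d(2,1;\epsilon))\otimes \mathrm U_{\tilde\epsilon\hbar}(\mathfrak{sl}(2)),\\
\mathrm U_{\hbar}(\mathfrak d(2,1;\epsilon))\otimes \mathrm U_{\rho\hbar}(\mathfrak d(2,1;\tilde\epsilon/\rho))
\end{gathered}
$$

*in terms of the generators (2.3) and the simple generators of each superalgebra factor. At every order in $\hbar$, their Hopf structures and R-matrices have finite limits as $\epsilon\to0$. The limits are quasi-triangular Hopf algebras with PBW bases.*

*The first limit is defined by (2.6)–(2.8) and has the R-matrix (2.11). The second is maximally extended $\mathfrak{sl}(2|2)$, with the defining relations of sec. 4.2 and the R-matrix (4.13). The third has two copies of $\mathfrak{psl}(2|2)$ sharing their derivations and central elements.*

The choice of generators and the final formulas are due to [3]. What is new is the proof. It assumes only the PBW theorem and the quantum double structure of the uncontracted algebras, as stated in sec. 4.1.

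We prove the sum rule and apply it to the bosonic case in sec. 2, and make contact with kappa-Poincaré in sec. 3. The superalgebras are treated in sec. 4.

## 2 The 3D Poincaré contraction as a sum rule

Put $q=e^\hbar$, $b=q^\epsilon$ and $\tilde\epsilon=-\epsilon+\xi\epsilon^2$. We treat $\epsilon,\xi$ as indeterminates and work over $\mathbb C(\epsilon,\xi)[[\hbar]]$, with $\hbar$-adically completed algebras and tensor products. All coefficients will turn out to be polynomial in $\epsilon$ and $\xi$. Higher terms in $\tilde\epsilon$ amount to $\xi\to\xi+O(\epsilon)$ and therefore do not affect the limit.

### 2.1 Hopf algebra

The generators of $\mathrm U_{\epsilon\hbar}(\mathfrak{sl}(2))$ obey

$$
[H_B,E_B]=2E_B,\qquad [H_B,F_B]=-2F_B,\qquad [E_B,F_B]=\frac{\sinh\epsilon\hbar H_B}{\sinh\epsilon\hbar},\tag{2.1}
$$

$$
\Delta E_B=E_B\otimes1+q^{-\epsilon H_B}\otimes E_B,\qquad \Delta F_B=F_B\otimes q^{\epsilon H_B}+1\otimes F_B.\tag{2.2}
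$$

Cartan generators are always primitive. The second copy has generators $\tilde E,\tilde F,\tilde H$ and parameter $\tilde\epsilon$. For $X=E,F,H$ the generators to be kept finite are

$$
X_A=X_B+\tilde X,\qquad X_C=\epsilon X_B.\tag{2.3}
$$

Call an element *regular* if it is a series in $\hbar$ whose coefficients are polynomials in $\epsilon$, $\xi$ and the generators kept finite. The same definition applies in tensor powers. The regular elements form an algebra $\Lambda$, and the contraction limit is $\Lambda/\epsilon\Lambda$. We write $u\simeq v$ if $u-v$ is $\epsilon$ times a regular element.

**Sum rule.** Let $f(\epsilon;E,F,H)$ be a series in $\hbar$ whose coefficients are linear combinations over $\mathbb C[\epsilon^2]$ of non-empty words in $E,F,H$. The letters may belong to different tensor factors. Then

$$
\sigma(f):=\frac{f(\epsilon;\epsilon X_B)}{\epsilon}+\frac{f(\tilde\epsilon;\tilde\epsilon\tilde X)}{\tilde\epsilon}
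\quad\text{is regular, and}\quad \sigma(f)\simeq\mathcal D\big(f|_{\epsilon=0}\big),\tag{2.4}
$$

where $\mathcal D$ is defined on words by

$$
\mathcal D(X^1\cdots X^m)=\sum_{j=1}^m X^1_C\cdots X^j_A\cdots X^m_C+(m-1)\,\xi\,X^1_C\cdots X^m_C.\tag{2.5}
$$

*Proof.* By (2.3), $\tilde\epsilon\tilde X=X_C-\epsilon X'$ with $X'=X_A+\xi X_C-\epsilon\xi X_A$. For a letter $X$ and a word $W$ with value $W_C$ on the $X_C$, this gives

$$
\sigma(X)=X_A,\qquad \sigma(WX)=\sigma(W)\,(X_C-\epsilon X')+W_C\,X'.
$$

Induction on the length proves (2.4) for words. For $f=\epsilon^{2j}W$ with $j\ge1$, each of the two terms in $\sigma(f)$ is $\simeq0$. ∎

**Limit.** We have $[X_A,Y_C]=\epsilon[X_B,Y_B]$ and $[X_C,Y_C]=\epsilon[X_A,Y_C]$. So all commutators but one can be read off from (2.1):

$$
\begin{gathered}
{}[H_A,E_A]=2E_A,\qquad [H_A,E_C]=[H_C,E_A]=2E_C,\\
[H_A,F_A]=-2F_A,\qquad [H_A,F_C]=[H_C,F_A]=-2F_C,\\
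[E_A,F_C]=[E_C,F_A]=\hbar^{-1}\sinh\hbar H_C,\qquad [X_A,X_C]=[X_C,Y_C]=0.
\end{gathered}\tag{2.6}
$$

The remaining one is $\sigma(f)$ for $f=\epsilon\sinh(\hbar H)/\sinh\epsilon\hbar$, and it becomes

$$
[E_A,F_A]=(H_A+\xi H_C)\cosh\hbar H_C-\xi\hbar^{-1}\sinh\hbar H_C.\tag{2.7}
$$

Taking $f=E\otimes1+q^{-H}\otimes E$ and $f=F\otimes q^H+1\otimes F$ gives the coproducts

$$
\begin{aligned}
\Delta E_A&=E_A\otimes1+q^{-H_C}\otimes E_A-\hbar(H_A+\xi H_C)q^{-H_C}\otimes E_C,\\
\Delta F_A&=F_A\otimes q^{H_C}+1\otimes F_A+\hbar F_C\otimes q^{H_C}(H_A+\xi H_C),\\
\Delta E_C&=E_C\otimes1+q^{-H_C}\otimes E_C,\qquad \Delta F_C=F_C\otimes q^{H_C}+1\otimes F_C,
\end{aligned}\tag{2.8}
$$

where the last line is (2.2) times $\epsilon$. Completeness of these relations and the Hopf axioms are checked in sec. 4.2 for all cases together.

### 2.2 Universal R-matrix

Let $[n]_p=(1-p^n)/(1-p)$. The R-matrix of the first copy is [8]

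$$
G_\epsilon(E_B\otimes F_B)\,q^{\epsilon H_B\otimes H_B/2},\qquad G_\epsilon(u)=\sum_{n\ge0}\frac{(b-b^{-1})^nu^n}{[n]_{b^{-2}}!}.
$$

Comparing coefficients gives the familiar difference equation $G_\epsilon(u/b)=\big(1-(b-b^{-1})^2u\big)G_\epsilon(bu)$. Taking its logarithm, the coefficient of $u^n$ in $\log G_\epsilon(u)$ is $(b-b^{-1})^{2n}/\big(n(b^n-b^{-n})\big)$. Hence $\log G_\epsilon(E_B\otimes F_B)=f(\epsilon;\epsilon X_B)/\epsilon$ with

$$
f=\sum_{n\ge1}\frac{\epsilon}{2n\sinh n\epsilon\hbar}\Big(\frac{2\sinh\epsilon\hbar}{\epsilon}\Big)^{2n}(E\otimes F)^n,\qquad
f|_{\epsilon=0}=\frac{\operatorname{Li}_2(4\hbar^2E\otimes F)}{2\hbar}.\tag{2.9}
$$

The $n$-th term is even in $\epsilon$ and of order $\hbar^{2n-1}$, so the sum rule applies. Since the two copies commute, the product of their R-matrices is exactly $\exp\sigma(f)\cdot\exp\sigma(\tfrac12\hbar H\otimes H)$. It is therefore regular. With $Z=4\hbar^2E_C\otimes F_C$ and $[X_A,X_C]=0$, (2.5) turns the two exponents into

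$$
\begin{aligned}
\Phi&=-\frac{E_C\otimes F_A+E_A\otimes F_C}{2\hbar}\,\frac{\log(1-Z)}{E_C\otimes F_C}-\frac\xi\hbar\log(1-Z)-\frac{\xi}{2\hbar}\operatorname{Li}_2(Z),\\
\Psi&=\tfrac12\hbar\,(H_C\otimes H_A+H_A\otimes H_C+\xi H_C\otimes H_C).
\end{aligned}\tag{2.10}
$$

The three terms of $\Phi$ commute, and the limit is the R-matrix of [3],

$$
\mathcal R=e^\Phi e^\Psi.\tag{2.11}
$$

## 3 The kappa-Poincaré basis

The elements $e_+=q^{\epsilon H_B/2}E_B$ and $e_-=F_Bq^{-\epsilon H_B/2}$ again satisfy (2.1), and $\Delta e_\pm=e_\pm\otimes q^{\epsilon H_B/2}+q^{-\epsilon H_B/2}\otimes e_\pm$. Set

$$
2L_\pm=e_\pm+\tilde e_\pm,\qquad 2P_\pm=\epsilon e_\pm,\qquad 2iL_0=H_A,\qquad 2iP_0=H_C.
$$

These elements are regular by (2.4) and agree with (2.3) modulo $\hbar$, so they generate the same algebra. The sum rule for the new triples shows that they obey (2.6), (2.7) in the limit, with

$$
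\begin{aligned}
\Delta P_\pm&=P_\pm\otimes q^{iP_0}+q^{-iP_0}\otimes P_\pm,\\
\Delta L_\pm&=L_\pm\otimes q^{iP_0}+q^{-iP_0}\otimes L_\pm+i\hbar\big[P_\pm\otimes q^{iP_0}(L_0+\xi P_0)-(L_0+\xi P_0)q^{-iP_0}\otimes P_\pm\big].
\end{aligned}
$$

This is the one-parameter family of [3]. At $\xi=0$ it is the 3D kappa-Poincaré algebra [4, 9] with $\kappa=1/(2\hbar)$.

## 4 Maximally extended $\mathfrak{sl}(2|2)$

We now realise $E_B,F_B,H_B$ inside $\mathrm U=\mathrm U_\hbar(\mathfrak d(2,1;\epsilon))$. We will see that this changes the formulas of sec. 2 only by terms and factors which are regular on their own.

### 4.1 The q-deformed exceptional superalgebra

**Algebra and coalgebra.** The simple generators are $E_i,F_i,H_i$ for $i=1,2,3$, and only $E_2,F_2$ are odd. Brackets and tensor products are graded. Put $\lambda=q-q^{-1}$ and $c=q^{-1-\epsilon}$, so that $qbc=1$, and

$$
(\alpha_i,\alpha_j)=\begin{pmatrix}2&-1&0\\-1&0&1+\epsilon\\0&1+\epsilon&-2-2\epsilon\end{pmatrix},\qquad d_i=(1,-1,-1-\epsilon),\qquad q_i=q^{d_i},\qquad K_i=q_i^{H_i}.
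$$

The $H_i$ commute, and

$$
[d_iH_i,E_j]=(\alpha_i,\alpha_j)E_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad \Delta E_i=E_i\otimes1+K_i^{-1}\otimes E_i.\tag{4.1}
$$

Let $\mathrm U^+$ and $\mathrm U^-$ be generated by the $E_i$ and the $F_i$, respectively. For $u,v\in\mathrm U^+$ of weights $\mu=\sum m_i\alpha_i$ and $\nu$, define

$$
K_u=\prod K_i^{m_i},\qquad\chi(u,v)=(-1)^{|u||v|}q^{-(\mu,\nu)},\qquad D_iu=E_iu-\chi(E_i,u)\,uE_i.
$$

The Serre relations are

$$
E_2^2=[E_1,E_3]=D_1^2E_2=D_3^2E_2=0.\tag{4.2}
$$

The remaining relations are the images of these under the involution $*$. It reverses products without signs, fixes $H_i$, and sends $E_i\leftrightarrow F_i$, $\hbar\to-\hbar$. It commutes with $\Delta$ if we set $(u\otimes v)^*=v^*\otimes u^*$.

We abbreviate $u\boxtimes v=uK_v^{-1}\otimes v$ and write $\Delta u=\sum u'\boxtimes u''$. Then

$$
(u_1\boxtimes v_1)(u_2\boxtimes v_2)=\chi(v_1,u_2)\,u_1u_2\boxtimes v_1v_2 .
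$$

We use two standard facts [7, 10, 11]. They are stated there for complex $\epsilon$, and a transcendental value gives them for an indeterminate.

1. *PBW theorem.* $\mathrm U$ and $\mathrm U^\pm$ are topologically free. Modulo $\hbar$ they are the enveloping algebras of $\mathfrak d(2,1;\epsilon)$ and its nilpotent halves. Thus ordered monomials in lifts of Lie superalgebra bases, with odd exponents at most one, are bases.

2. *Quantum double.* There is a non-degenerate pairing of opposite weight spaces of $\mathrm U^+$ and $\mathrm U^-$, valued in Laurent series in $\hbar$, with $\langle1,1\rangle=1$ and
$$
\langle E_i,F_i\rangle=\frac{(-1)^{|E_i|}}{q_i-q_i^{-1}},\qquad \langle u,fg\rangle=(-1)^{|f||g|}\sum\langle u',f\rangle\langle u'',g\rangle.\tag{4.3}
$$
The R-matrix is $\Theta\mathcal K$. Here $\Theta=\sum e_k\otimes f_k$ is the sum over dual bases, and $\mathcal K$ is the Cartan exponential acting as $q^{(\mu,\nu)}$ on weights $\mu,\nu$.

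**Root vectors.** The $D_i$ obey $D_i(uv)=(D_iu)v+\chi(E_i,u)\,uD_iv$, and $D_1,D_3$ commute. The odd root vectors are

$$
w=E_2,\qquad x=E_{12}=D_1w,\qquad y=E_{32}=D_3w,\qquad z=E_{132}=D_1y=D_3x.
$$

By (4.2), $D_1$ kills $x,z$ and $D_3$ kills $y,z$. On $w,x,y,z$, the values of $\chi(E_1,\cdot)$ are $q,q^{-1},q,q^{-1}$ and those of $\chi(E_3,\cdot)$ are $c,c,c^{-1},c^{-1}$. Moreover $\chi(w,x)=-q$, $\chi(w,y)=-c$ and $\chi(x,y)=-qc$.

The root $\alpha_1+2\alpha_2+\alpha_3$ has square $2\epsilon$ and is orthogonal to $\alpha_1,\alpha_3$. Its generators are

$$
Q=yx+qc\,xy,\qquad E_B=-\frac{\lambda\,Q}{b-b^{-1}},\qquad F_B=-E_B^*,\qquad \epsilon H_B=H_1-2H_2-(1+\epsilon)H_3.\tag{4.4}
$$

For every other positive root $\gamma$ put $F_\gamma=E_\gamma^*$.

Applying $D_1$ and $D_3$ repeatedly to $w^2=0$ gives, in turn,

$$
xw=-q\,wx,\quad yw=-c\,wy,\quad x^2=y^2=0,\quad zx=-c\,xz,\quad zy=-q\,yz,\quad z^2=0.
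$$

Hence $D_1Q=zx+c\,xz=0$, $Qw=b^{-1}wQ$ and $D_3Q=c^{-1}yz+qc\,zy=q(b-b^{-1})yz$. That is,

$$
[E_B,E_1]=0,\qquad [E_B,E_2]=(b^{-1}-1)\,wE_B,\qquad [E_B,E_3]=q\lambda\,yz.\tag{4.5}
$$

**Coproducts.** Write $\Delta u=u\boxtimes1+1\boxtimes u+t(u)$ and call $t(u)$ the tail. The definitions give

$$
\begin{gathered}
t(x)=(1-q^2)E_1\boxtimes w,\qquad t(y)=(1-c^2)E_3\boxtimes w,\\
t(z)=(1-q^2)E_1\boxtimes y+(1-c^2)E_3\boxtimes x+(1-q^2)(1-c^2)E_1E_3\boxtimes w.
\end{gathered}
$$

For $\Delta Q$ we tabulate $rs+qc\,sr$, where $r$ runs over the terms of $\Delta y$ and $s$ over those of $\Delta x$. With $\theta=1-q^2c^2=1-b^{-2}$,

$$
\begin{array}{c|ccc}
r\,\backslash\, s&x\boxtimes1&1\boxtimes x&E_1\boxtimes w\\\hline
y\boxtimes1&Q\boxtimes1&\theta\,y\boxtimes x&(\theta\,yE_1-qc^2z)\boxtimes w\\
1\boxtimes y&0&1\boxtimes Q&0\\
E_3\boxtimes w&-q\,z\boxtimes w&\theta\,E_3\boxtimes wx&0
\end{array}
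$$

The last row enters with a factor $1-c^2$ and the last column with $1-q^2$, so $z\boxtimes w$ has total coefficient $-q\theta$. The whole tail is thus divisible by $\theta$, which cancels the denominator in (4.4):

$$
t(E_B)=-\lambda b^{-1}\big[\,y\boxtimes x-q(z+\lambda yE_1)\boxtimes w+(1-c^2)E_3\boxtimes wx\,\big].\tag{4.6}
$$

**R-matrix.** The tails determine $\Theta$ by the usual orthogonality argument for PBW bases, cf. [7, 12, 13].

First note a symmetry. Let $\omega:\mathrm U^+\to\mathrm U^-$ be the isomorphism $E_i\mapsto F_i$. By (4.3), for words $u,v$ in the $E_i$ the value $\langle u,\omega v\rangle$ is, up to a factor fixed by the weight, a sum over matchings of letters with one $\chi$ for each crossing. It is therefore symmetric in $u,v$. Each $F_\gamma$ is proportional to $\omega E_\gamma$, because $(uv-\chi vu)^*=-\chi^{-1}(u^*v^*-\chi v^*u^*)$.

Order the roots as $2,\,12,\,B,\,32,\,132,\,1,\,3$. No root is a sum of earlier ones, and the right legs of each tail are words in earlier root vectors. Take ordered monomials $E^m,F^n$, and let $\delta$ be the last root occurring in either. By symmetry we may assume that it occurs in $F^n$.

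A right leg of $\Delta E^m$ has weight $\delta$ only if one factor $E_\delta$ contributes $1\boxtimes E_\delta$ and every other factor $u$ contributes $u\boxtimes1$. So (4.3) gives

$$
\langle E^m,F^n\rangle=\pm[m_\delta]_{\chi(E_\delta,E_\delta)}\,\langle E_\delta,F_\delta\rangle\,\langle E^{m'},F^{n'}\rangle,
$$

where a prime lowers the exponent of $\delta$ by one. The sign is the one in $(E^{m'}\otimes F^{n'})(E_\delta\otimes F_\delta)=\pm E^m\otimes F^n$. By induction the monomials are orthogonal, and $\Theta$ is the ordered product of the q-exponentials of $E_\gamma\otimes F_\gamma/\langle E_\gamma,F_\gamma\rangle$.

For a non-simple root, only one term of the tail contributes to this last pairing. For $x=D_1w$, $y=D_3w$, $z=D_1y$, of the form $D_iu$, it is $(1-q_i^2)E_i\boxtimes u$, and the result is $\langle u,u^*\rangle=1/\lambda$. For $E_B$ it is the term $y\boxtimes x$, and the result is $1/(b-b^{-1})$. With $R_\gamma=1+\lambda E_\gamma\otimes F_\gamma$ we obtain

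$$
\begin{aligned}
\Theta&=R_2R_{12}\;G_\epsilon(E_B\otimes F_B)\;R_{32}R_{132}\;G_1(E_1\otimes F_1)\,G_{-1-\epsilon}(E_3\otimes F_3),\\
\mathcal K&=q^{(H_1\otimes H_1+\epsilon H_B\otimes H_B-(1+\epsilon)H_3\otimes H_3)/2}.
\end{aligned}\tag{4.7}
$$

**Mixed commutators.** These can be read off from (4.6). With $\Delta E_B=\sum u'\boxtimes u''$, the intertwining property of $\Theta\mathcal K$ says

$$
\sum(-1)^{|u''|}\big(u''\otimes u'K_{u''}^{-1}\big)\,\Theta=\Theta\sum u'\otimes K_{u'}u''.
$$

Pair the first tensor factor with $F_\gamma$ for $\gamma\in\{1,2,3,B\}$. The two terms $1\otimes E_B$ produce $[E_B,F_\gamma]$.

In all other terms $\Theta$ may be replaced by $1$. This is clear from the weights, except for the tail terms when $\gamma=B$. In (4.6), the weight of every left leg contains $\alpha_3$, while that of no right leg does. So by symmetry and (4.3), $\langle u''e,F_B\rangle=\langle eu',F_B\rangle=0$ for tail legs $u',u''$ and all $e\in\mathrm U^+$. Therefore

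$$
[E_B,F_\gamma]=\sum\Big(\langle u',F_\gamma\rangle\,K_{u'}u''-(-1)^{|u''|}\langle u'',F_\gamma\rangle\,u'K_{u''}^{-1}\Big).
$$

For $\gamma=B$ this is the last relation of (2.1), and the other two hold by weight. For the simple roots it gives

$$
[E_B,F_1]=0,\qquad[E_B,F_2]=qb^{-1}(z+\lambda yE_1)K_2^{-1},\qquad[E_B,F_3]=q\lambda\,wxK_3.\tag{4.8}
$$

### 4.2 Contraction limit

In $\mathrm U\otimes\mathrm U_{\tilde\epsilon\hbar}(\mathfrak{sl}(2))$ we keep $E_i,F_i,H_i$ and (2.3) finite. Extend $*$ by $\tilde E^*=-\tilde F$ and $\tilde H^*=\tilde H$, so that $F_{A,C}=-E_{A,C}^*$. Every relation below is understood together with its $*$-image.

**Algebra and coalgebra.** In (4.1) and (4.2) we simply set $\epsilon=0$. The relations (2.6), (2.7) used only (2.1), so they hold unchanged. The definitions (4.4) become

$$
E_C=-\frac{\lambda}{2\hbar}[E_{32},E_{12}],\qquad H_C=H_1-2H_2-H_3.\tag{4.9}
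$$

For a simple generator $u$ we have $[X_A,u]=[X_B,u]$. By (4.5) and (4.8) this is regular, with limit

$$
\begin{aligned}
&[H_A,E_i]=\delta_{i2}E_i,&&[H_A,H_i]=[E_A,H_{1,3}]=[E_A,E_1]=[E_A,F_1]=0,\\
&[E_A,E_2]=-\hbar E_2E_C,&&[E_A,F_2]=q(E_{132}+\lambda E_{32}E_1)K_2^{-1},\\
&[E_A,E_3]=q\lambda E_{32}E_{132},&&[E_A,F_3]=q\lambda E_2E_{12}K_3.
\end{aligned}\tag{4.10}
$$

Since $[X_C,u]=\epsilon[X_A,u]$, the limit also has

$$
[X_C,E_i]=[X_C,F_i]=[X_C,H_i]=0.\tag{4.11}
$$

The coproduct of $E_B$ is (2.2) plus the regular tail (4.6). So $\Delta E_C$ tends to its value in (2.8), and

$$
\begin{aligned}
\Delta E_A={}&E_A\otimes1+q^{-H_C}\otimes E_A-\hbar(H_A+\xi H_C)q^{-H_C}\otimes E_C\\
&-\lambda E_{32}\boxtimes E_{12}+q\lambda(E_{132}+\lambda E_{32}E_1)\boxtimes E_2-q^{-1}\lambda^2E_3\boxtimes E_2E_{12}.
\end{aligned}\tag{4.12}
$$

**R-matrix.** The two factors of the R-matrix of $\mathrm U_{\tilde\epsilon\hbar}(\mathfrak{sl}(2))$ commute with $\mathrm U\otimes\mathrm U$. We place them next to their partners in (4.7) and apply sec. 2.2. Every other factor is regular as it stands, so the limit is

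$$
\mathcal R=R_2R_{12}\;e^{\Phi}\;R_{32}R_{132}\;G_1(E_1\otimes F_1)\,G_{-1}(E_3\otimes F_3)\;q^{(H_1\otimes H_1-H_3\otimes H_3)/2}\,e^{\Psi}.\tag{4.13}
$$

**Completeness of the relations.** Consider the twenty elements $E_\gamma,F_\gamma$ ($\gamma\ne B$), $H_1,H_3,X_A,X_C$. Modulo $\hbar$ they form a basis of $\mathfrak d(2,1;\epsilon)\times\mathfrak{sl}(2)$ over $\mathbb C(\epsilon,\xi)$. Their ordered monomials are therefore independent by the PBW theorem.

To see that these monomials span $\Lambda$, work in $\Lambda/\hbar\Lambda$ over $\mathbb C[\epsilon,\xi]$. There $[w,w]=[w,x]=[w,y]=[E_i,E_C]=0$, and the Jacobi identity gives $[w,z]=-[x,y]=E_C$. Together with the action of $D_1,D_3$, this shows that $E_C$ and the six $E_\gamma$ span the Lie superalgebra generated by the $E_i$. Adding their $*$-images and the $H_i$ gives, by (4.1), the Lie superalgebra generated by all simple generators. The $X_A$ normalise it and close among themselves. So the twenty elements span a Lie superalgebra, and their ordered monomials span $\Lambda/\hbar\Lambda$.

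Iterating in $\hbar$, every regular element has a unique expansion in these monomials, with coefficients polynomial in $\epsilon,\xi$ at each order. Thus $\Lambda/\epsilon\Lambda$ has the same basis, and passing to it is the coefficientwise limit $\epsilon\to0$.

The spanning argument applies equally to the algebra defined abstractly by (4.1), (4.2) at $\epsilon=0$, together with (2.6), (2.7) and (4.9)–(4.11). Its map onto $\Lambda/\epsilon\Lambda$ sends a spanning set to a basis, and so it is an isomorphism. Keeping only the six elements $X_A,X_C$ gives the same conclusions in the bosonic case.

**Hopf axioms.** The counit of each generator vanishes. The antipodes of the simple generators, of $X_C$ and of $H_A$ are plainly regular. The left legs of $\Delta E_A-E_A\otimes1$ involve only these elements, so the antipode axiom makes the antipode of $E_A$ regular. For $F_A$ use the right legs.

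Hence $\Lambda$ is a Hopf algebra, and its R-matrix is regular and equal to $1$ modulo $\hbar$. The Hopf and quasi-triangularity axioms are identities among regular elements, so they pass to the limit.

**Identification.** The relations and the R-matrix just obtained are those of maximally extended $\mathfrak{sl}(2|2)$ as listed in sec. 4.3 of [3]. As recorded there, the notation of [2] is

$$
L=E_A+\xi E_C,\quad M=-F_A,\quad P=-\frac{2\hbar}{\lambda}E_C,\quad K=\frac{2\hbar}{\lambda}F_C,\quad C=\tfrac12H_C,
$$

and the extra parameter of [2] equals $2\xi$.

**Two superalgebra factors.** Finally, let $\tilde E,\tilde F,\tilde H$ be the triple (4.4) of $\mathrm U_{\rho\hbar}(\mathfrak d(2,1;\tilde\epsilon/\rho))$. Its deformation parameter is again $\tilde\epsilon\hbar$, so the sum rule applies unchanged.

Since $(\tilde\epsilon/\rho)\tilde X\simeq X_C/\rho$, the second set of simple generators obeys (4.9)–(4.11) with $\hbar\to\rho\hbar$ and $X_C\to X_C/\rho$. The two sets (anti)commute with each other. The coproduct (4.12) acquires the second tail. Each factor of (4.13) other than $e^\Phi,e^\Psi$ is accompanied by its second copy. The basis argument goes through with fourteen more elements. This completes the proof of the theorem. ∎

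## 5 Conclusion

Every expression in the contraction that needs a cancellation between the two factors has the form (2.4). Its limit is then given by the operator $\mathcal D$, and all dependence on $\xi$ comes from the term $(m-1)\xi$ in (2.5). The supersymmetric extension needs no further cancellation of this kind, because $D_3Q$ and the tail of $\Delta Q$ are divisible by $b-b^{-1}$.

The shape $f(\epsilon X)/\epsilon$ of the logarithm in (2.9) is in line with a general property of universal R-matrices due to Enriquez and Halbout [14], which we have not used. The sum rule itself involves no commutation relations, so it may also be useful in quantising the affine contractions of [5].
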